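\documentclass[12pt]{article}
\usepackage{amsmath,bm,cite}

\title{Decay of a massless pseudoscalar particle into plasma waves
in a strongly magnetized $e^-e^+$ plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ez{\hat{\bm z}}

\begin{document}

\maketitle

\begin{abstract}

The two-photon interaction of a massless pseudoscalar particle (familon)
in a strongly magnetized plasma is derived, including both the
irreducible and the photon-exchange diagrams. The contribution of the
ground Landau level alone cancels on the mass shell. The vertex that
survives is found, and its form is the same for any temperature, density
and electron mass that are small on the scale set by the field. In a
degenerate ultrarelativistic plasma this vertex leads to decays with one
or two slow (Alfv\'en) waves in the final state. The probabilities of all
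leading channels are calculated. In the strong-field limit the total
probability is obtained in closed form, and it is about
$2.5\times10^{7}$ times the known result for these conditions.

\end{abstract}

\section{Introduction.}

Dense astrophysical matter is a natural laboratory for light particles
with feeble couplings~\cite{Raffelt}. In supernovae and neutron stars
this matter may be threaded by a very strong magnetic field. The plasma
and the field change both the vertices and the dispersion laws, so that
reactions forbidden in vacuum can take place. One such reaction is the
two-photon decay of a massless pseudoscalar. To be definite we speak of
the familon~\cite{Wilczek}. It has no anomalous coupling to photons, and
it couples to electrons through
\beq
 {\cal L}=\kappa\,\bar\psi\gamma^\mu\gamma_5\psi\,\partial_\mu\Phi ,
 \qquad \kappa=c_e/v_\phi ,
\label{eq:L0}
\eeq
where $v_\phi$ is the symmetry breaking scale and $c_e$ depends on the
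model.

The transition of a pseudoscalar into one photon in a magnetized plasma
was calculated by Mikheev and Narynskaya~\cite{MN} and by
Ganguly~\cite{Ganguly}; a recent treatment of the mixing problem
is~\cite{Brahma}. It was found in~\cite{MN} that in a degenerate
ultrarelativistic plasma with chemical potential $\mu\ll\sqrt{eB}$ the
effective coupling is the constant
\beq
 g=-\frac{2\alpha\kappa}{\pi}.
\label{eq:g}
\eeq
A local two-photon vertex was inferred from this constant. For a familon
of energy $\omega$ moving at an angle $\theta$ to the field, it gave the
decay probability
\beq
 W_{\rm MN}=\frac{g^2\alpha^2\omega^3\sin^4\theta}{1152\,\pi^3}.
\label{eq:WMN}
\eeq

The complete amplitude, however, has two parts,
\beq
 M=M^{irr}+M^{red}.
\label{eq:sum}
\eeq
In the second part the familon turns into a virtual photon, which then
splits. Corian\`o and Torcellini~\cite{CT} recently studied both parts
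for the decay of an axion-like particle into ordinary and extraordinary
photons at finite temperature and density. They found, among other
things, that a shift-symmetric coupling such as (\ref{eq:L0}) is
dynamically screened. This leaves the question of what the decay
probability is under the conditions of~\cite{MN}.

Here we answer it. We put the screening in an exact operator form and
calculate the vertex that survives, which is of order $1/eB$. We then
include the slow branch of plasma waves in the final state. Its frequency
does not depend on the transverse momentum, so the familon can produce a
pair of slow waves with transverse momenta up to $\sqrt{eB}$. The large
phase space makes up for the small vertex, and the probability tends to a
finite limit as the field grows:
\beq
 W=\frac{g^2\omega^3\sin^4\theta}{32\pi}
 \left(\ln\frac{\pi}{2\alpha}-\gamma_E-1\right).
\label{eq:main}
\eeq
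Here $\gamma_E$ is Euler's constant. The result for a finite field is
Eq.~(\ref{eq:W}) below.

The slow branch itself is well known~\cite{TB,Gralla}, as is the decay of
a fast magnetosonic wave into Alfv\'en waves of large transverse
momentum~\cite{GL}. Axion production by classical Alfv\'en waves was
discussed in~\cite{Lyutikov,Prabhu}. To our knowledge, the vertex
(\ref{eq:vertex}) and the probabilities (\ref{eq:main}) and (\ref{eq:W})
have not been obtained before.

\section{Cancellation of the ground Landau level part of the coupling
between familon and photons.}

Let the external field point along $z$. We write $\beta=eB$, $m$ for the
electron mass and $-e$ for its charge. The quantized field has potential
$(A^0,\bm A)$ and strengths $\bm E$, $\bm b$. For any four-vector,
$k_\parallel^2=k_0^2-k_z^2$ and $k^2=k_\parallel^2-k_\perp^2$. For
transverse vectors, $\bm a\wedge\bm c=a_1c_2-a_2c_1$.

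The equilibrium charge of the electrons is compensated by an immobile
uniform background. Loops are regularized in a gauge invariant way, for
example by the Pauli--Villars method, which is equivalent to the anomaly
subtraction of~\cite{MN}. To first order in $\kappa$ the familon can be
treated as an external wave
$\Phi=e^{-i\omega t+i\bm q\cdot\bm r}$ with $q^2=0$.

Using $\gamma^0\gamma^i=\gamma_5\Sigma_i$, we write the electron
Lagrangian as $\psi^\dagger K\psi$, where
\begin{gather}
 K=K_0-H_\perp-V+e(A^0-\gamma_5\Sigma_3A_z)
   +\kappa(\gamma_5\partial_t\Phi+\Sigma_3\partial_z\Phi),
\label{eq:K}\\
 K_0=i\partial_t+i\gamma_5\Sigma_3\partial_z-m\gamma^0,\qquad
 H_\perp=\gamma_5\bm\Sigma_\perp\!\cdot\bm\pi,\nonumber\\
 V=\gamma_5\bm\Sigma_\perp\!\cdot\bm a,\qquad
 \bm a=e\bm A_\perp-\kappa\gamma_5\bm\nabla_\perp\Phi .\nonumber
\end{gather}
Here $\bm\pi$ is the transverse kinetic momentum in the external field,
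$[\pi_i,\pi_j]=-i\beta\epsilon_{ij}$. Since
$H_\perp^2=\bm\pi^2+\beta\Sigma_3$, the ground Landau level is the kernel
of $H_\perp$ and has $\Sigma_3=-1$. We denote the projector on it by $P$.

Now shift the photon field,
\beq
 A^0\to A^0+\frac{\kappa}{e}\,\partial_z\Phi,\qquad
 A_z\to A_z-\frac{\kappa}{e}\,\partial_t\Phi .
\label{eq:shift}
\eeq
This is a translation of an integration variable. It has unit Jacobian
and leaves the decay amplitudes unchanged. The Dirac operator becomes
$K=K_\parallel-V-H_\perp$, with
\beq
 K_\parallel=K_0+e(A^0-\gamma_5\Sigma_3A_z)
 +\kappa(1+\Sigma_3)(\gamma_5\partial_t\Phi+\partial_z\Phi).
\label{eq:Kpar}
\eeq
The shift $\delta A^\mu$ has zero divergence. Up to total derivatives,
the Maxwell Lagrangian therefore changes by
\beq
 A_\mu\,\partial^2\delta A^\mu=\frac{\kappa}{e}\,E_z\,\partial^2\Phi ,
\label{eq:Maxw}
\eeq
which vanishes for $q^2=0$. The coupling to the uniform background
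changes by a total derivative.

The last term of (\ref{eq:Kpar}) annihilates the ground level. Also
$PVP=0$, because $V$ reverses the spin. Hence $PKP$ does not contain
$\Phi$. If only the ground level is kept, a massless familon on its mass
shell does not interact at all. This holds for any $m$, $\mu$ and
temperature $T$, for any number of photons, and in every order in
$\alpha$.

In terms of diagrams, the direct vertex and the vertex with an
intermediate photon add up to the direct one multiplied by
\beq
 1+\frac{\Pi_2(q)}{q^2-\Pi_2(q)}=\frac{q^2}{q^2-\Pi_2(q)} .
\label{eq:screen}
\eeq
Here $\Pi_2$ is the polarization operator of the photon mode with
$E_z\ne0$. The same factor is familiar from the decoupling of a light
dark photon in a medium~\cite{APP}.

\section{Residual part of the effective coupling in a strongly
magnetized plasma.}

By the preceding section, the decay must involve virtual excited levels.
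Assume $\beta\gg\mu^2,T^2,m^2,\omega^2$, and put $U=K_\parallel-V$ and
$G=(1-P)/H_\perp$. Integrating out the excited levels leaves the operator
\beq
 K_{\rm eff}=PUP+PUGUP+PUGUGUP+\dots
\label{eq:series}
\eeq
acting on the ground-level field $\psi_0$. On states with $\Sigma_3=-1$
we denote by $s=-\gamma_5=\pm1$ the velocity along the field, and we set
\[
 A_s=A^0-sA_z,\qquad D_s=\partial_t+s\partial_z .
\]

Let $\bm a$ vary slowly on the scale $\beta^{-1/2}$. From
$[H_\perp,\pi_j]=-i\beta\epsilon_{ij}\gamma_5\Sigma_i$ and $P\pi_jP=0$
one finds
\beq
 GVP=i\bm X\cdot\bm\pi\,P,\qquad
 \bm X=\frac{\ez\times\bm a}{\beta}=\bm\xi+s\bm\zeta ,
\label{eq:X}
\eeq
where
\[
 \bm\xi=\frac{e}{\beta}\,\ez\times\bm A,\qquad
 \bm\zeta=\frac{\kappa}{\beta}\,\ez\times\bm\nabla\Phi .
\]
The vector $\bm\xi$ is the usual drift displacement of an electron. The
familon adds a displacement whose sign depends on the direction of
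motion.

The operators $G$ and $V$ reverse $\Sigma_3$, while $K_\parallel$
preserves it. Keeping terms with two fields, we get
\begin{align*}
 PUGUP&=-P(K_\parallel GV+VGK_\parallel)P
   =-iP\bm X\cdot[eA_s,\bm\pi]P=eP\,\bm X\cdot\bm\nabla A_s\,P ,\\
 PVGK_0GVP&=PX_i\pi_iK_0X_j\pi_jP
   =\frac{\beta}{2}(\delta_{ij}-i\epsilon_{ij})\,PX_iK_0X_jP .
\end{align*}
In the first line no expansion in the transverse momentum of $A_s$ was
made, so this momentum may be of order $\sqrt\beta$. The remaining
two-field terms of (\ref{eq:series}) carry additional powers of
longitudinal momenta or $m$ divided by $\sqrt\beta$.

In the second line we move $K_0$ through $\bm\xi$ by means of
$[K_0,\xi_j]=iD_s\xi_j$. Terms in which $K_0$ stands next to $\psi_0$ or
$\psi_0^\dagger$ are removed by a redefinition of $\psi_0$. Introduce the
densities $n_s=\psi_0^\dagger\frac12(1-s\gamma_5)\psi_0$. The part with
two photon fields is then
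\beq
 {\cal L}_{\gamma\gamma}=\sum_s n_s\Big(e\,\bm\xi\cdot\bm\nabla A_s
 +\frac{\beta}{2}\,\bm\xi\wedge D_s\bm\xi\Big).
\label{eq:SW}
\eeq
This has the form of the first-order Seiberg--Witten map~\cite{SW}.

Next single out one slowly varying wave with $A^0=A_z=0$ and displacement
$\bm X_s$. It may consist of the familon together with a transverse
electromagnetic field. The terms linear in this wave and in another
photon field are
$e\bm X_s\cdot\bm\nabla A_s+\beta\bm X_s\wedge D_s\bm\xi$. They combine
into the Lorentz force:
\beq
 {\cal L}_X=\sum_s n_s\,\bm X_s\cdot\bm f_s,\qquad
 \bm f_s=e(\bm\nabla_\perp A_s+D_s\bm A_\perp)
        =-e(\bm E+s\,\ez\times\bm b)_\perp .
\label{eq:LX}
\eeq
For the familon alone $\bm X_s=s\bm\zeta$. In terms of the electron
charge density $\rho=-e(n_++n_-)$ and current $J_z=-e(n_+-n_-)$,
\beq
 {\cal L}_\phi=\frac{\kappa}{eB}\Big(\rho\;\bm b_\perp\!\cdot
 \bm\nabla_\perp\Phi+J_z\,\bm\nabla_\perp\Phi\wedge\bm E_\perp\Big).
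\label{eq:vertex}
\eeq
This is the residual vertex. Its coefficient contains none of $m$, $\mu$,
$T$.

The determinant of the excited levels and the Jacobian of the
redefinition also give purely bosonic terms. These are local on the scale
$\beta^{-1/2}$, and they are gauge invariant because the ground-level
theory is. Gauge invariance would persist if $\partial_\mu\Phi$ were an
arbitrary pseudovector field. So $\partial_\mu\Phi$ must multiply a
vector built from the photon field strength $f$, and such a vector
contains an odd number of derivatives. The lowest terms with the familon,
and with three photons, are thus of the types
\beq
 \kappa e\,\partial\Phi\,\partial f,\qquad
 \frac{\kappa e^2}{\beta}\,\partial\Phi\,f\,\partial f,\qquad
 \frac{e^3}{\beta}\,f^3 .
\label{eq:local}
\eeq
We shall see that they give only radiative corrections.

The calculation can be checked in two ways for $m=0$. First, it contains
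the vertex of~\cite{MN}. The linear response of the ground level obeys
$D_s\delta n_s=-se\beta E_z/4\pi^2$. Without the intermediate photon, the
familon acts as a field $E_z=-(\kappa/e)D_+D_-\Phi$, so that
$\delta n_s=s\kappa\beta D_{-s}\Phi/4\pi^2$. Inserting this in
(\ref{eq:SW}) for photons with $A_s=0$ and integrating by parts gives
\beq
 \frac{\kappa e^2}{4\pi^2}\big(\partial_t\Phi\,\bm A\wedge\partial_z\bm A
 -\partial_z\Phi\,\bm A\wedge\partial_t\bm A\big)
 \;\to\; g\,\Phi\,\bm E\cdot\bm b .
\label{eq:irr}
\eeq
This is $M^{irr}$, with the constant (\ref{eq:g}). The intermediate
photon multiplies $\delta n_s$ by the factor (\ref{eq:screen}). Thus the
amplitude that leads to (\ref{eq:WMN}) is cancelled by $M^{red}$.

Second, (\ref{eq:vertex}) follows from the axial anomaly when all fields
vary slowly. For $m=0$ the coupling (\ref{eq:L0}) is equivalent to
$g\Phi\,\bm E\cdot\bm B_{tot}$. Electrons drift with the transverse
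velocity $(\bm E\times\ez+s\bm b_\perp)/B$, so the anomaly equation reads
\[
 \frac{e^3}{2\pi^2}\,\bm E\cdot\bm B_{tot}=\partial_tJ_z+\partial_z\rho
 +\frac1B\,\bm\nabla_\perp\!\cdot(J_z\,\bm E\times\ez+\rho\,\bm b_\perp).
\]
By Maxwell's equations the first two terms on the right equal
$-\partial^2E_z$, and they drop out on integration with $\Phi$. The last
term reproduces (\ref{eq:vertex}), including its sign.

\section{Plasma waves and the field accompanying the familon in a
degenerate ultrarelativistic plasma.}

From now on we take the conditions of~\cite{MN}, with the threshold of
pair creation written for an arbitrary angle:
\beq
 \beta\gg\mu^2\gg m^2,T^2,\qquad T\ll\omega,\qquad
 \omega(1+|\cos\theta|)<2\mu .
\label{eq:cond1}
\eeq
We assume that $\omega$ is not close to this threshold, that $\theta$ is
not close to $0$ or $\pi$, and that
\beq
 \alpha\mu\ll\omega,\qquad m\omega\ll\mu\Omega,\qquad
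 \Omega^2\equiv\frac{2\alpha\beta}{\pi}.
\label{eq:cond2}
\eeq
The quantity $\Omega$ is the plasma frequency. It is close to $m$ at
$B=10^{16}$~G.

The two standard photon modes have the polarization
operators~\cite{Shabad,KM,MN}
\beq
 \Pi_1=-\frac{\alpha}{3\pi}k_\perp^2,\qquad
 \Pi_2=\Omega_k^2\,F,\qquad \Omega_k^2=\Omega^2e^{-k_\perp^2/2\beta}.
\label{eq:Pi}
\eeq
The first formula holds for $k_\perp^2\ll\beta$ and $k^2\simeq0$. At
$T=0$, with $E=\sqrt{p^2+m^2}$,
\[
 F=1-\int_0^1\frac{m^2\,du}{m^2-u(1-u)k_\parallel^2}
 +2m^2k_\parallel^2\int_{E<\mu}\frac{dp}{E}\,
 \frac{1}{4(Ek_0-pk_z)^2-k_\parallel^4}.
\]

At generic momenta $F\simeq1$, the value used in~\cite{MN}. This
approximation fails near $k_\parallel^2=0$. For
$|k_\parallel^2|\ll k_z^2$ and $0<k_z<\mu$, only electrons moving with
the wave matter, and
$2(Ek_0-pk_z)\simeq pk_\parallel^2/k_z+m^2k_z/p$. We split the last
integrand into partial fractions and shift $p\to p+k_z$ in one of them.
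The interval $-k_z<p<0$ then cancels the integral over $u$, leaving
\beq
 F=1-\int_{\mu-k_z}^{\mu}
 \frac{m^2k_z\,dp}{p(p+k_z)k_\parallel^2+m^2k_z^2}.
\label{eq:F}
\eeq
This function vanishes at $k_\parallel^2=0$. It tends to $-\infty$ at the
edge $k_\parallel^2=-m^2k_z^2/\mu(\mu+k_z)$ of a narrow electron--hole
continuum. The equation $k^2=\Pi_2$ therefore has a root between these
two points. This root is the slow branch.

The response of the longitudinal current to an external potential is
\[
 \tilde k^a\tilde k^b\,\frac{k^2\,\Pi_2}{k_\parallel^2\,(k^2-\Pi_2)},
 \qquad \tilde k^a=(k_z,k_0).
\]
Integrate it over a circle in the $k_\parallel^2$ plane whose radius is
large compared with $m^2k_z^2/\mu^2$ and small compared with
$k_\perp^2+\Omega_k^2$. Such a circle exists by (\ref{eq:cond2}), and
$F\simeq1$ on it. So the slow pole and the continuum together have the
weight of a single pole at $k_\parallel^2=0$, with residue
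$\tilde k^a\tilde k^b\,\Omega_k^2k_\perp^2/(k_\perp^2+\Omega_k^2)$. We
treat them as one state, the slow wave. For $k_\perp\ll\Omega$ it is an
Alfv\'en wave, and for $k_\perp\gg\Omega$ it consists mostly of
electron--hole excitations.

There are thus three kinds of final quanta. In the Lorenz gauge, where
$J^\mu=-k^2A^\mu$, and with the factor $(2k_0V)^{-1/2}$ omitted, their
fields are as follows.
\begin{itemize}
\item The first mode has $k^2\simeq0$,
$\bm A=\ez\times\bm k_\perp/k_\perp$ and $\delta n_\pm=0$.
\item The second mode has $k^2=\Omega^2$ and
$(A^0,A_z)=(k_z,k_0)/\sqrt{k_\parallel^2}$. Its densities are
$e\,\delta n_s=\Omega^2A_{-s}/2$.
\item The slow wave moving in the direction $s$ has $k_0=sk_z$,
$A_s=0$, $\delta n_{-s}=0$, and
\beq
 e\,\delta n_s=-\rho_k,\qquad A_{-s}=\frac{2\rho_k}{k_\perp^2},\qquad
 \rho_k=\frac{k_0\,\Omega_k\,k_\perp}{\sqrt{k_\perp^2+\Omega_k^2}} .
\label{eq:slow}
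\eeq
\end{itemize}

One more effect must be included. The equilibrium density
$n_++n_-=\beta\mu/2\pi^2$ in (\ref{eq:vertex}) mixes the familon with the
first mode. The two are nearly degenerate, so the induced field is not
small. The same density in (\ref{eq:SW}) gives the Hall term.

Choose the gauge $\bm\nabla_\perp\!\cdot\bm A_\perp=0$. The second mode
is suppressed by its large mass, so $E_z\simeq0$ and
$A_z=q_zA^0/\omega$. At the familon momentum the quadratic Lagrangian is
then
\beq
 {\cal L}=\frac{\alpha}{6\pi}\,b_z^2
 +\frac{2\alpha\mu}{\pi}\,b_z\Big(A^0+\frac{\kappa}{e}\,\partial_z\Phi\Big)
 +\frac{q_\perp^4}{2\omega^2}\,(A^0)^2 .
\label{eq:mix}
\eeq
The first term is $\Pi_1$, and the last is the Maxwell term
$\frac12q_\perp^2[(A^0)^2-A_z^2]$. The equations of motion give
\[
 eb_z=-\frac{6\kappa\mu\,\partial_z\Phi}
 {1-12\alpha\mu^2\omega^2/\pi q_\perp^4}.
\]
The induced $A^0$ is gauge equivalent to a transverse potential smaller
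than that of the first mode by a factor of order $\alpha\mu/\omega$, and
we drop it from the vertex. Since
$\bm\nabla\cdot\bm\xi=-eb_z/\beta$, the total displacement caused by the
familon is
\beq
 \bm X_s=\frac{\kappa}{\beta}\,
 \big(\eta\,\bm q_\perp+is\,\ez\times\bm q_\perp\big)\,\Phi,\qquad
 \eta=\frac{6\mu\,q_z\,q_\perp^2}{q_\perp^4-12\alpha\mu^2\omega^2/\pi}.
\label{eq:Xs}
\eeq
The pole of $\eta$, at $\omega\sin^2\theta\simeq0.17\mu$, is a crossing
of the familon and first-mode dispersion curves. We exclude its narrow
neighbourhood, where the width of the first mode and the corrections to
(\ref{eq:mix}) would be needed.

\section{The decay of the familon into two plasma waves.}

According to (\ref{eq:LX}), the amplitude for final quanta with momenta
$k$ and $p$ is
\beq
 M=\sum_s\bm X_s\cdot\big[\delta n_s(k)\,\bm f_s(p)
   +\delta n_s(p)\,\bm f_s(k)\big],
\label{eq:M}
\eeq
with $\bm X_s$ taken from (\ref{eq:Xs}). It vanishes for two photons of
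the first mode. A second-mode photon together with a photon of either
mode is forbidden by kinematics, and so are two slow waves moving in the
same direction. Three channels remain. In the rest of this section bold
momenta are transverse, and $\bm k+\bm p=\bm q$.

For two opposite slow waves, with $k_0=k_z$ and $p_0=-p_z$,
\beq
 M_0=2i\rho_k\rho_p\left(\frac{\bm X_+\!\cdot\bm p}{p_\perp^2}
   +\frac{\bm X_-\!\cdot\bm k}{k_\perp^2}\right).
\label{eq:M0}
\eeq
For a photon $k$ of the first or second mode and a slow wave $p$ of
direction $s$, conservation laws give
$k_0-sk_z=\omega-sq_z\equiv q_s$, and
\begin{align}
 M_1&=-i\rho_p\,q_s\,\frac{\bm X_s\cdot(\ez\times\bm k)}{k_\perp},
\label{eq:M1}\\
 M_2&=-\frac{is\,\rho_p\,q_s}{\sqrt{k_\perp^2+\Omega^2}}
 \left(\bm X_s\cdot\bm k-\Omega^2\,
 \frac{\bm X_{-s}\cdot\bm p}{p_\perp^2}\right).
\label{eq:M2}
\end{align}
In all three channels the energy of a slow wave is at most
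$\omega(1+|\cos\theta|)/2<\mu$, as was assumed in (\ref{eq:F}).

Before integrating, we estimate the omitted terms by power counting. Let
$f_k$ and $f_p$ be the field strengths of the final waves, with
$k_\perp$ of order $\omega$ or larger. The amplitudes above are of order
$(\kappa\omega/\beta)(k_\perp+|\eta|\omega)f_kf_p$, and the field
accompanying the familon has strength of order $\kappa\eta\omega^2/e$.
\begin{itemize}
\item Higher terms of (\ref{eq:series}), and the nonuniformity of
$\bm X_s$, bring powers of $\mu/\sqrt\beta$.
\item The cubic terms in (\ref{eq:local}) are smaller than
(\ref{eq:M}) by a factor $\alpha$.
\item Terms with three fields and the equilibrium density are of order
$\kappa e^2\mu\omega(1+|\eta|)f_kf_p/\beta$. They give corrections of
relative order $\alpha\mu/\omega$, as does the Hall mixing of the final
waves.
\item The first term of (\ref{eq:local}) and the Hall term supply a
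source $j\sim\kappa e\omega^2(\omega+|\eta|\mu)$ for the second mode. It
is screened by a current of the same size, which gives in (\ref{eq:SW}) a
relative correction of order $\alpha(1+\mu/\omega)$.
\item The potential $j/\Omega^2$ left by this screening enters the
ground-level triangle. For $m=0$ the triangle is nonzero only through the
phases $\exp(\pm i\bm q\wedge\bm k/2\beta)$. The potential then acts as a
displacement of order $ej/\beta\Omega^2$, smaller than $\bm\zeta$ by a
factor of order $(\omega^2+|\eta|\mu\omega)/\beta$.
\item Exchange between electrons of opposite direction, and other
effects of the electron mass, are suppressed by powers of $m/\mu$ and
$m\omega/\mu\Omega$.
\end{itemize}
The same counting shows that what remains of the amplitude for two
first-mode photons is of order $g\omega^2\mu^2/\beta$ at most. This
channel is therefore negligible.

We write the total probability as
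\beq
 W=\frac{1}{2\omega}\sum\int\frac{d^3k\;2\pi\delta(\omega-k_0-p_0)}
 {(2\pi)^3\,4k_0p_0}\,|M|^2
 =\frac{g^2\omega^3\sin^4\theta}{32\pi}\,(w_0+w_1+w_2),
\label{eq:W}
\eeq
and use the variables
\[
 x=\frac{k_\perp^2}{\Omega^2},\qquad y=\frac{p_\perp^2}{\Omega^2},\qquad
 \lambda=\frac{q_\perp^2}{\Omega^2},\qquad
 \Delta=\frac{\bm k\wedge\bm p}{\Omega^2}.
\]

For two slow waves the energies are $(\omega\pm q_z)/2$, so
$k_0p_0=q_\perp^2/4$, while $\bm k$ is unrestricted. The vector
$\bm v=y\bm k+x\bm p$ satisfies $\bm v^2=xy\,q_\perp^2$ and
$\bm q\wedge\bm v=(x-y)\,\bm k\wedge\bm p$. With these identities and
$g^2=\kappa^2\Omega^4/\beta^2$, Eq.~(\ref{eq:M0}) gives
\[
 |M_0|^2=\frac{g^2q_\perp^4}{4}\;
 \frac{e^{-(k_\perp^2+p_\perp^2)/2\beta}}{(1+x)(1+y)}
 \left[4\Delta^2+\eta^2\lambda^2
 +(1-\eta^2)\,\Delta^2\,\frac{(x-y)^2}{xy}\right].
\]
We have replaced $\Omega_k$ by $\Omega$ in the denominators, with an
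error of order $\alpha$. The integral over $k_z$ yields
\[
 W_0=\frac{1}{4\omega q_\perp^2}\int\frac{d^2k}{(2\pi)^2}\,|M_0|^2 .
\]

Let angular brackets denote integration with the measure
$d^2k/\pi\Omega^2$ and the Gaussian factor above. For $a\ll\beta$,
\[
 \int_0^\infty\frac{t\,e^{-t/\beta}\,dt}{(t+a)^2}
 \simeq\ln\frac{\beta}{a}-\gamma_E-1 .
\]
With a Feynman parameter $u$ we then find
\begin{align*}
 \Big\langle\frac{4\Delta^2}{(1+x)(1+y)}\Big\rangle
 &=2\lambda\int_0^1du\,\big\{L-\ln[1+\lambda u(1-u)]\big\}
  =2\lambda\,(L+2-r\ell),\\
 \Big\langle\frac{\lambda^2}{(1+x)(1+y)}\Big\rangle
 &=\int_0^1\frac{\lambda^2\,du}{1+\lambda u(1-u)}=\frac{2\lambda\ell}{r},
\end{align*}
where
\beq
 L=\ln\frac{\pi}{2\alpha}-\gamma_E-1\simeq3.79,\qquad
 r=\sqrt{1+\frac4\lambda},\qquad \ell=\ln\frac{r+1}{r-1}.
\label{eq:L}
\eeq
The last integrand factorizes, and the same method gives
\begin{align*}
 \Big\langle\Delta^2\Big(\frac1x-\frac1y\Big)
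 \Big(\frac1{1+x}-\frac1{1+y}\Big)\Big\rangle
 &=\lambda\int_0^1du\,\big\{\ln[u+\lambda u(1-u)]-\ln u\big\}\\
 &=(1+\lambda)\ln(1+\lambda)-\lambda .
\end{align*}
Collecting the three terms, we obtain
\beq
 w_0=L+2-r\ell+\eta^2\,\frac{\ell}{r}
 +\frac{1-\eta^2}{2}\left[\Big(1+\frac1\lambda\Big)\ln(1+\lambda)-1\right].
\label{eq:w0}
\eeq

In the channels with one photon, the integral over $k_z$ gives
\[
 W_{1,2}=\frac{1}{8\omega}\sum_s\int\frac{d^2k}{(2\pi)^2}\,
 \frac{|M_{1,2}|^2}{q_sp_0},\qquad
 2q_sp_0=q_\perp^2-k_\parallel^2>0 .
\]
The two directions $s$ contribute equally. Let $\varphi$ be the angle
between $\bm k$ and $\bm q$, so that
$y=x+\lambda-2\sqrt{x\lambda}\cos\varphi$. Then
\begin{align}
 w_1&=\int_0^\lambda dx\,\frac{\lambda-x}{\lambda}
 \int_0^{2\pi}\frac{d\varphi}{2\pi}\,
 \frac{y}{1+y}\,(\cos^2\varphi+\eta^2\sin^2\varphi),
\label{eq:w1}\\
 w_2&=\int_0^{\lambda-1}\!dx\,\frac{\lambda-1-x}{\lambda(1+x)}
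 \int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{N}{y(1+y)},
\label{eq:w2}\\
 N&=x(y-1)^2\sin^2\varphi
 +\eta^2\big[(1+y)\sqrt x\cos\varphi-\sqrt\lambda\,\big]^2 .\nonumber
\end{align}
For $\lambda<1$ the second-mode channel is closed and $w_2=0$.

Equations (\ref{eq:W}) and (\ref{eq:w0})--(\ref{eq:w2}) give the decay
probability for any ratio of $\omega$ to the plasma frequency. Three
limits are worth writing out.
\begin{itemize}

\item For $\omega\sin\theta\ll\Omega$ one has
$w_1\simeq\lambda^2(1+\eta^2)/3$. The decay into two slow waves
dominates, and
\beq
 W\simeq\frac{g^2\omega^3\sin^4\theta}{32\pi}
 \left(L+\frac{\eta^2\omega^2\sin^2\theta}{4\Omega^2}\right).
\label{eq:Wlow}
\eeq

\item For $B\to\infty$ at fixed $\mu$, $\omega$ and $\theta$, the second
term of (\ref{eq:Wlow}) disappears and we arrive at (\ref{eq:main}). The
probability then depends on neither the field nor the density, and
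\beq
 \frac{W}{W_{\rm MN}}=\frac{36\pi^2L}{\alpha^2}\simeq2.5\times10^{7}.
\label{eq:ratio}
\eeq

\item For $\omega\sin\theta\gg\Omega$ one has
$w_1\simeq w_2\simeq\lambda(1+\eta^2)/4$, while $w_0$ stays
logarithmic. The Compton-like channels dominate, and
\beq
 W\simeq\frac{g^2\,(1+\eta^2)\,\omega^5\sin^6\theta}{64\pi\,\Omega^2}.
\label{eq:Whigh}
\eeq

\end{itemize}

The logarithm in (\ref{eq:main}) comes from
$\Omega\ll k_\perp\ll\sqrt\beta$. In this range the process can also be
described as absorption of the familon in a collision of two electrons
moving in opposite directions. The large ratio (\ref{eq:ratio}) does not
depend on counting these states as waves. If only $k_\perp<\Omega$ is
kept, $L$ is replaced by $\ln2-\frac12$, and the probability still
exceeds (\ref{eq:WMN}) by a factor of more than $10^6$.

\section{Conclusion.}

We have derived the two-photon interaction of a massless pseudoscalar
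with derivative coupling to electrons in a strongly magnetized plasma. A
shift of the photon field removes its coupling to the ground Landau level
exactly. The constant two-photon vertex inferred from the
familon--photon transition therefore drops out of the physical amplitude.
Its place is taken by the vertex (\ref{eq:vertex}), whose form is
independent of the state of the plasma.

In a degenerate ultrarelativistic plasma the familon decays into two slow
waves, or into a slow wave and a photon. We have calculated all these
channels to leading order in the small parameters of (\ref{eq:cond1}) and
(\ref{eq:cond2}) and in $\alpha$. In the strong-field limit the total
probability is given by (\ref{eq:main}). It is of order
$g^2\omega^3\ln(1/\alpha)$, in place of the earlier
$g^2\alpha^2\omega^3$.

The calculation does not cover the level crossing in (\ref{eq:Xs}) or the
vicinity of the pair threshold. It also treats the compensating charge as
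uniform and immobile, so an application to stellar matter would have to
add the response of the ions and absorption in collisions with them.

\end{document}
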